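# Group divisible designs with block size three and arbitrary group sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For which integer partitions $(h_1,\dots,h_k)$ can the complete multipartite graph with parts of these sizes be decomposed into triangles? Such a decomposition is a 3-GDD, and the question is the totally symmetric form of Fuchs' problem on latin squares with disjoint subsquares. We give at most $k-1$ explicit inequalities that are necessary for existence. Together with the usual divisibility conditions they are sufficient, except in two situations in which an inequality holds with bounded slack. Some exceptions are unavoidable. We also find, up to an additive constant, the maximum number of edge-disjoint triangles in every complete multipartite graph with even degrees.

## 1. Introduction

Fuchs' problem asks which partitions of $v$ are realized by the orders of disjoint subsquares in a latin square of order $v$. Kemp [13] settled the case of five parts by constructing a symmetric rational outline square, rounding it, and lifting it with Hilton's theorem [11]. A symmetric rational outline square of this kind is a fractional triangle decomposition of a complete multipartite graph. In this paper we study the integral decompositions, for any number of parts of any sizes. The symmetry must now survive the lifting, so Hilton's theorem does not apply.

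**Definition 1.1.** A *type* is a partition $T=(h_1,\dots,h_k)$ with $h_1\ge\dots\ge h_k>0$, and its *order* is $v=\sum h_i$. Let $K_T$ be the complete multipartite graph whose classes, called *groups*, have these sizes, and let $e(T)$ be its number of edges. A *packing* is a set of edge-disjoint triangles, and a *3-GDD of type $T$* is a packing that uses every edge of $K_T$.

The type is *even* if $h_i\equiv v \pmod 2$ for all $i$, and *admissible* if also $3\mid e(T)$.

The type of a 3-GDD is clearly admissible. Each 3-GDD gives a realization of its type: put the third point of the triangle on $uz$ in cell $(u,z)$, and fill the diagonal blocks with subsquares. A Steiner triple system with disjoint subsystems of orders $u_1,\dots,u_s$ gives a 3-GDD of type $(u_1\dots u_s1^t)$.

Existence is known for several families in which nearly all groups have the same size. These include the types $(g^t)$ [10], $(u^11^t)$ [9], $(g^tu^1)$ [7], $(g^t1^s)$ [6] and $(u^1w^11^t)$ [2]. Colbourn [4] gave necessary conditions for general types and checked that they are sufficient when $v\le 60$. Admissible types of large order with $h_1\le v/4$ are covered by the recent proof of Nash-Williams' conjecture.

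**Theorem 1.2** (Delcourt and Postle [8]). *For all large $n$, a graph on $n$ vertices with minimum degree at least $3n/4$ has a triangle decomposition, provided its degrees are even and its number of edges is divisible by 3.*

With larger groups, admissibility is not enough. Our conditions use the differencing process that Karmarkar and Karp [12] introduced for number partitioning.

**Definition 1.3.** For $k\ge2$, let $T'$ be obtained from $T$ by replacing $h_1$ and $h_2$ with $h_1-h_2$, discarding a zero and reordering. Put
$$\gamma(T)=\tfrac12h_2(v-2h_1-h_2).$$
Let $T_0=T$ and $T_{j+1}=T_j'$, until at most one part remains. Write $v_j$ for the order of $T_j$, and put
$$m_j=\gamma(T_0)+\dots+\gamma(T_{j-1}),\qquad m_0=0.$$

**Theorem 1.4.** *There is a constant $C$ such that the following hold for every admissible type $T$.*

1. *If a 3-GDD of type $T$ exists, then $m_j\ge0$ for all $j$.*
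2. *If $m_j\ge0$ for all $j$, then a 3-GDD of type $T$ exists, except possibly when, for some $j$,*
   - *(a) $m_j=1$, or*
   - *(b) $T_j$ has at least two parts and $v_j+m_j<C$.*

**Example 1.5.** The type $(81^179^139^137^15^11^{10})$ is admissible. Here $m_1=395$, $T_1=(39^137^15^12^11^{10})$ and $m_2=-12$, so no 3-GDD exists.

The $m_j$ are quadratic in the group sizes. The theorem shows that the inequalities are exact up to an additive constant, and it also covers cases of equality.

**Corollary 1.6.** *Let $T$ be admissible, with $v\ge C$. If $m_j\ge C$ for all $j\ge1$, then a 3-GDD of type $T$ exists. If $\gcd(h_1,\dots,h_k)\ge C$, then a 3-GDD of type $T$ exists if and only if $m_j\ge 0$ for all $j$.*

**Theorem 1.7.** *Let $T$ be any even type and put $\lambda=2\max_j(-m_j)$. A maximum packing of $K_T$ leaves at least $\lambda$ and at most $\lambda+2C+4$ edges unused.*

We have not computed $C$, and we do not decide every type under (a) and (b). Section 5 shows that (a) cannot be removed, and that (b) comes from a finite list.

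Besides Theorem 1.2 and Vizing's theorem [15], we use the recent proof of the overfull conjecture for large graphs. In a graph of maximum degree $\Delta$, a set $O$ of an odd number of vertices is *overfull* if it spans more than $\Delta(|O|-1)/2$ edges. The following is a weak form of the result in [3], where the sharp degree bound is near $n/4$.

**Theorem 1.8** (Chen, Folz and Shan [3]). *For all large $n$, a simple graph on $n$ vertices with maximum degree $\Delta\ge0.3n$ and no overfull set has a proper edge-colouring with $\Delta$ colours.*

## 2. Necessary conditions

After $j$ steps of the process, the groups of $T$ are partitioned into *clusters*, one for each part of $T_j$ and one for each discarded zero. Each point $z$ has a sign $s_z=\pm1$, constant on groups, and the signs in a cluster sum to the corresponding part. Initially each group is a cluster with positive signs. Each step merges two clusters and reverses the signs in the one with the smaller sum.

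The following argument extends inequalities of Colbourn [5] and of Kemp and Lefevre [14], which correspond to having one or two merged clusters.

**Lemma 2.1.** *Every packing of $K_T$ leaves at least $-2m_j$ edges unused.*

*Proof.* Give the edge $uz$ weight $(1+3s_us_z)/2$ if its ends lie in the same cluster, and weight $(1-s_us_z)/2$ otherwise. Every edge has weight at least $-1$. A triangle within one cluster has weight 0 or 6, and one meeting three clusters has weight 0 or 2. A triangle with exactly two points in one cluster has weight 0 if those points have opposite signs, and at least 2 otherwise.

Let $Q_j$ be the sum of the squares of the parts of $T_j$. The sum of $s_us_z$ is $(Q_j-Q_0)/2$ over edges within clusters, and $(v_j^2-Q_j)/2$ over the other edges. So the total weight is
$$\tfrac14\big[(v^2-4Q_0)-(v_j^2-4Q_j)\big].$$
Step $i$ decreases $v_i^2-4Q_i$ by $8\gamma(T_i)$, so the total is $2m_j$. Since triangles have non-negative weight, the unused edges have total weight at most $2m_j$. ∎

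This proves Theorem 1.4(1) and the lower bound in Theorem 1.7.

## 3. Constructions

We will reverse the differencing process one step at a time. The difference of two odd parts cannot be a group size in a design of odd order, so we keep differences amalgamated, as in an outline square.

**Definition 3.1.** In a *marked type*, each part is *split* or *fused*. A split part $h$ is a group of $h$ points of weight 1. A fused part $h$ is a group with one point of weight $h$. In both cases $h$ is the *size* of the group. Points $u,z$ in different groups, with weights $w_u,w_z$, are joined by $w_uw_z$ edges.

A marked type is *even* if $h(v-h)$ is even for every part, and $h\equiv v\pmod 2$ for every split part.

The parts of an ordinary type are split, and the new part of $T'$ is fused. If $T$ is even then so is $T'$.

**Definition 3.2.** A *system* is a multiset of *blocks*, each consisting of at most three points from distinct groups, such that any two points $u,z$ lie together in at most $w_uw_z$ blocks. Blocks of sizes 3 and 2 are *triples* and *pairs*. Edges not used by blocks are *free*.

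For $c\equiv v\pmod 2$, the *demand* of a group $G$ of size $h$ is $f(G)=h(c-h)/2$. A *$c$-cover* of a set of groups is a system on them in which each $G$ meets at least $f(G)$ blocks. The number of blocks by which $G$ exceeds $f(G)$ is its *surplus*. A cover with $N$ blocks has *cost*
$$3N-\sum_G f(G)=\text{total surplus}+\sum_B(3-|B|).$$
Let $\mu(T)$ be the least cost of a $v$-cover of all the groups of $T$.

When $c=v$ the demands sum to $e(T)$. Hence the triples of a $v$-cover of cost $m$ leave at most $2m$ edges unused. In particular, an ordinary type with $\mu(T)=0$ has a 3-GDD. Taking every edge as a pair shows that $\mu(T)\le v^2$.

A system is *equitable* if, within each split group, the numbers of blocks on the points differ by at most one. The surplus of a point in a split group of size $h$ is its number of blocks minus $(c-h)/2$. The next two lemmas are standard; the first is the switching argument of [1].

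**Lemma 3.3.** *A system can be made equitable on any split group by replacing points of that group, within blocks, by other points of the group.*

*Proof.* Suppose $z$ is in at least two more blocks than $z'$. Regard each block on $z$ or $z'$ as an edge on its other points, using new vertices for missing ends, and colour it $z$ or $z'$ accordingly. Split each point $u$ into $w_u$ vertices, each meeting at most one edge of each colour. Some component is then a path with one more edge of colour $z$. Exchange its colours, and repeat. ∎

**Lemma 3.4.** *Given a set of edges, each fused point $z$ can be replaced by $w_z$ vertices, sharing its edges, so that the resulting graph is simple and the degrees of these $w_z$ vertices differ by at most one.*

*Proof.* Between each two points take a simple bipartite graph with the required number of edges, whose degrees on each side differ by at most one. At each point, place the larger degrees of successive bipartite graphs consecutively in a cyclic order. ∎

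We call the resulting graph a *detachment*.

From now until the proof of Theorem 1.4, $T$ is an even marked type with at least two parts. Its two largest groups are $X$ and $Y$, of sizes $x\ge y$. The other groups form $R$, of total size $r$. Put
$$\delta=x-y,\qquad c=v-2x=r-\delta,\qquad \gamma=\gamma(T)=y(c-y)/2,\qquad K=1000.$$
In a 3-GDD, the triples avoiding $X$ form a $c$-cover of $Y\cup R$ with cost zero. We will build such a cover first and then add $X$ by edge-colouring.

Unless stated otherwise, demands refer to this value of $c$, so $f(Y)=\gamma$. Counting edges gives
$$e(T)=f(R)+\gamma+\tfrac32x(v-x),\qquad e(T')=f(R)+\tfrac32\delta r. \tag{3.1}$$
So every $c$-cover of $Y\cup R$ has cost congruent to $-e(T)$ modulo 3. Let $\bar m$ be the member of $\{0,2,4\}$ in this congruence class.

**Lemma 3.5.** *The groups of $R$ have a $c$-cover by triples and pairs with cost at most $\mu(T')$.*

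*Proof.* Take an optimal cover for $T'$, with $N'$ blocks. Delete the new point, if there is one, from its blocks. Delete further points from blocks until each group of $R$, of size $h$ say, meets exactly $h(r+\delta-h)/2$ blocks.

Suppose this group meets $t$ triples, $a$ pairs, $\ell$ blocks of size one and $b$ free edges. Then $2t+a+b=h(r-h)$ and $t+a+\ell=h(r+\delta-h)/2$. Hence
$$t+b=h(c-h)/2+\ell,\qquad b=a+2\ell-h\delta .$$
By the first equation, the triples and the free edges form a $c$-cover. By the second, it has at most $N'-\delta r/2$ blocks. Now use (3.1). ∎

### Packings with prescribed degrees

**Lemma 3.6.** *If $v$ is large and $5x+3y\le2v-300$, then $\mu(T)\le\bar m$.*

*Proof.* Work with all groups split, and fuse at the end. Put $n=v-x$, and let $x_0$ be the largest integer with $x_0\le\min\{x,n/3-40\}$ and $x_0\equiv x\pmod 2$. Keep $x_0$ points of $X$.

By Dirac's theorem, the graph on $Y\cup R$ has $(x-x_0)/2$ edge-disjoint Hamilton cycles. Use their edges in triples with the other points of $X$. If $X$ is split, this is possible because $n$ is even and each cycle consists of two perfect matchings. If $X$ is fused, it does not matter which point is used.

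Deleting these points and cycles leaves a graph on $n+x_0$ vertices. By the hypothesis, its minimum degree is at least $\frac34(n+x_0)+25$.

Its vertices of odd degree fill certain fused groups, each having an even number of vertices. Pair them within their groups, and delete a path of length three between each pair. This can be done greedily with no vertex interior to more than ten paths. After fusing, each path becomes a triple.

Finally delete $\bar m/2$ disjoint 4-cycles, taking two opposite edges of each as pairs. Theorem 1.2 decomposes the rest. ∎

**Lemma 3.7.** *Assign non-negative integers to the points of a complete multipartite graph, with maximum $M$ and sum $P$. Suppose that $3\mid P$, that $P>240M^2$, and that each group has total at most $P/3$. Then some packing has the assigned number of triples on each point.*

*Proof.* List the points with these multiplicities, group by group, and form triples from positions $i$, $i+P/3$ and $i+2P/3$. Each triple meets three groups, but edges may be repeated.

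Suppose the edge $ab$ is repeated and lies in the triple $abd$. We exchange $a$ with a point $a'$ of another triple $a'b'd'$. For all but $8M^2$ of the $P$ choices, none of $a'b,a'd,ab',ad'$ is currently used.

If the group of $a$ has total at least $P/10$, choose $a'$ in that group. Otherwise choose $a'$ outside the groups of $b$ and $d$, in a triple missing the group of $a$. Either way there are at least $P/30>8M^2$ choices, and both new triples meet three groups. So the number of repetitions can be reduced. ∎

**Lemma 3.8.** *For each $\varepsilon>0$ there is $w_0$ with the following property. Let $c\ge3$ be any integer, and take split groups of sizes $h_i<c$, with each $h_i(c-h_i)$ even, such that*
$$w:=\sum_i\min\{h_i,c-h_i\}\ge\max\{w_0,(\tfrac32+\varepsilon)c\}.$$
*Let $P_i=h_i(c-h_i)/2+s_i$, where the $s_i$ are non-negative integers, $\sum s_i\le4$ and $3\mid\sum P_i$. Then some packing has exactly $P_i$ triples meeting the $i$th group. If $w\le10c$, we may also require that each group of size at least $c/10$ has $K$ points in no triple.*

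*Proof.* By discarding points, replace each $h_i>c/2$ with $c-h_i$. This does not change $P_i$. Now there are $w$ points, $P_i\le c^2/8+4$ and $\sum P_i\ge wc/4$.

If $w\ge10^5c$, share each $P_i$ evenly among its points and apply Lemma 3.7. Otherwise $c$ is large, and we choose constants with $1/c\ll1/k_0\ll\rho\ll\eta\ll\varepsilon$.

Call each group of size at least $k_0$ a *class*. Collect the smaller groups with $s_i=0$ into classes of between $k_0$ and $2k_0$ points, each class consisting of groups of one size. At most $k_0^2+4k_0$ *stray* points remain. Let class $j$ have $n_j$ points, in groups of size $g_j$, and let $\hat P_j$ be the sum of the $P_i$ over its groups.

For $A\ge c$, let $b_j(A)$ be the smaller root of $b(A-b)=n_j(c-g_j)$. It decreases as $A$ increases. At $A=(1+\eta)c$, substitution gives $(1-\sqrt{2\eta})n_j\le b_j\le(1-\eta/2)n_j$. Hence there is $A$ between $(1+\eta)c$ and $10^5c$ with $\sum b_j=3A/2$. For this $A$,
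$$\frac{n_jc}{2A}\le b_j\le\min\Big\{\big(1-\tfrac\eta2\big)n_j,\ \frac{A}{2+2\eta}\Big\}.$$

We form an auxiliary type with even parts. From class $j$ take an even number of points within 1 of $b_j$, as one group. Take the stray points as one group, adding a dummy point if necessary. These groups have $w^*=(1\pm\rho^3)\,3A/2$ points in all. Add a new group whose size is even and within 2 of $w^*/3-100$.

The new group is the largest, and Lemma 3.6 gives a packing that misses at most eight edges. Discard the triples meeting the new group. Each chosen point of class $j$ now lies in $(w^*-b_j)/2-w^*/6+O(1)$ triples, so the class meets $(1\pm\rho^2)\hat P_j$ triples. Each stray point lies in more than $(1+\eta/2)c/2$ triples.

Delete each triple independently with probability $\rho$. By Chernoff's bound, there is an outcome in which each class meets $(1-\rho\pm2\rho^2)\hat P_j$ triples and each stray point lies in more than $c/2+4$. Delete the triples on the dummy point, and delete triples on stray points until their groups have exactly the required totals. Any other point loses only a bounded number of triples. Class $j$ now needs $(1\pm3\rho)\rho\hat P_j$ more triples.

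Share this number evenly among $\lceil\eta n_j/4\rceil$ points of the class that were not chosen. The largest share is at most $4\rho c/\eta$, and the total is at least $\rho c^2/4$. No class has more than a third of the total, because $w\ge(\frac32+\varepsilon)c$. So Lemma 3.7 supplies the missing triples.

Apply Lemma 3.3 to each class made from small groups, and allot its points to those groups so that the totals are correct. In each other class at least $\eta n_j/5$ points are unused. Together with the discarded points, this gives the last assertion. ∎

### Adding the two largest groups

In this subsection $v$ is large and $5x+3y>2v-300$. It follows that
$$2c<x+3y+300,\qquad r\le2x+150,\qquad x\ge0.3(x+c). \tag{3.2}$$
Write $m^+=m$ for $m\ne1$, and $1^+=4$.

Consider an equitable $c$-cover of $Y\cup R$ by triples, with cost $m$, and let $L$ be a detachment of its free edges. A group of size $h$ with surplus $s$ meets $hx-2s$ free edges. So $L$ has $x+c$ vertices and maximum degree at most $x$. The *deficiencies* $x-d_L(z)$ sum to $2m$, and they differ by at most 2 within each group.

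For a set $O$ of vertices, put
$$\sigma(O)=\sum_{z\in O}\big(x-d_L(z,O)\big),$$
where $d_L(z,O)$ counts the neighbours of $z$ in $O$. This is the total deficiency of $O$ plus the number of edges leaving $O$. When $L$ has maximum degree $x$, an odd set $O$ is overfull exactly when $\sigma(O)<x$.

Call a non-empty set $O$ an *obstruction* if $\sigma(O)<x$ and at least three vertices lie outside it. As $L$ is simple, an obstruction has more than $x$ vertices.

**Lemma 3.9.** *Suppose that $c\ge 3$, and that each point of weight 1 in a group of size at most two has surplus at most 1. If $X$ is fused or $L$ has no obstruction, then $\mu(T)\le m^+$. There is no obstruction if $c\le0.9x$ and all deficiencies are at most $x/20$.*

*Proof.* If $X$ is fused, add it to every edge of $L$. If $X$ is split and $L$ is properly edge-coloured with the points of $X$, add to each edge its colour. In both cases a group of surplus $s$ is left with $2s$ free edges, all going to $X$. Taking $s$ of them as pairs, for each group, gives a $v$-cover of cost $m$.

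So suppose $X$ is split. Then $L$ has even order, and the only possible overfull sets are the complements of single vertices. For a vertex $z$ of deficiency $d$, the complement has $\sigma=x+2m-2d$.

If $m\ne1$ then $d\le m$. For a split group of size at least three this follows from equitability, for a fused point of weight at least two from Lemma 3.4, and otherwise from the hypothesis. So Theorem 1.8 applies, or Vizing's theorem if the maximum degree is less than $x$.

If $m=1$, first delete an edge $ab$ whose ends have deficiency 0. No overfull set remains, so the rest of $L$ can be coloured. Five edges are left unused, and three of them, taken as pairs, complete a $v$-cover of cost 4.

For the last assertion, let $W$ be the complement of an obstruction. Then $3\le|W|\le0.9x$, so $\sigma\ge|W|(0.95x-|W|)\ge x$, a contradiction. ∎

**Construction 3.10.** Take an equitable $c$-cover of $R$ by triples and pairs. Suppose it has at least $\gamma$ pairs, and each point $z$ is in at most $(y-1)w_z$ pairs.

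If $Y$ is fused, add it to every pair. Otherwise take a detachment of the pairs, and colour it properly with the points of $Y$ by Vizing's theorem. Make the colour classes equal in size to within one, as in Lemma 3.3, and add to each pair its colour.

The result is an equitable $c$-cover of $Y\cup R$ by triples, and its cost is smaller by $\gamma$.

**Definition 3.11.** An equitable $c$-cover of $R$ by triples and pairs is *good* if

- (G1) it has at least $\gamma$ pairs;
- (G2) each point $z$ is in at most $\lceil c/2\rceil w_z$ blocks;
- (G3) each point $z$ is in at most $(y-K)w_z$ pairs.

**Lemma 3.12.** *If $c\ge3$ and $R$ has a good cover of cost $\gamma+m$, then $\mu(T)\le m^+$.*

*Proof.* Apply Construction 3.10. By (G2), a vertex in a group of $R$ of size $h$ has deficiency at most $h+1$, and the hypothesis of Lemma 3.9 on small groups holds. We may assume $X$ is split, and must find a detachment $L$ with no obstruction.

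On $R$, take a detachment of the free edges. If $Y$ is split, join each vertex to the colours missing at it in the detachment of the pairs. If $Y$ is fused, join a vertex lying in $p$ pairs to $y-p$ vertices of $Y$, keeping the degrees on $Y$ within one of each other. Label the vertices of each fused point so that their degrees in $L$ differ by at most one. By (G3), every vertex of $R$ has at least $K$ neighbours in $Y$.

Let $O$ be an obstruction, with complement $W$. If $|Y\cap O|\le400$, each vertex of $R\cap O$ has at least 600 neighbours in $W$. This gives $\sigma(O)\ge x$, which is false.

If $|Y\cap W|\le400$, the same count gives $|R\cap W|\le x/600$, so $|W|\le x/100$. Suppose some vertex of $W$ has degree less than $x/2$. Its group is $Y$ or has size at least $x/2-1$, so three of that group's vertices lie in $O$. Each has deficiency at least $x/2-2$, which is impossible. Hence $\sigma(O)\ge0.49x|W|\ge x$, again a contradiction.

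So each side contains more than 400 vertices of $Y$. Put $R_1=R\cap O$ and $R_2=R\cap W$. Call a vertex of $Y$ *typical* if it lies in $O$ and has at least $0.99x$ neighbours in $R_1$, or lies in $W$ and has at most $0.01x$ neighbours in $R_1$.

At most 100 vertices of $Y$ are not typical. In particular, all vertices of $Y$ have degree at least $0.99x-2$, and so $|R_1|\ge0.99x$ and $|R_2|\ge0.97x$. By (3.2), a typical vertex is adjacent to all but $0.05x$ vertices of $R$ on its own side.

Choose five disjoint pairs of typical vertices $g\in O$, $g'\in W$. Suppose $Y$ is split. Colour $g$ has at least $0.38x$ edges that lie inside $R_2$ and meet no edge of colour $g'$. Likewise, colour $g'$ has at least $0.38x$ edges inside $R_1$ that meet no edge of colour $g$. Exchange the colours of $\lfloor x/4\rfloor$ edges of each kind. If $Y$ is fused, simply exchange $2\lfloor x/4\rfloor$ neighbours of $g$ and $g'$ in the same way.

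No degree has changed, and each of the ten vertices now has at least $0.45x$ neighbours in both $R_1$ and $R_2$.

Suppose the new graph has an obstruction $O'$. All of the above applies to $O'$. On each side of $O$, choose an unchanged vertex of $Y$ that is typical for both $O$ and $O'$. These two vertices show that all but $0.06x$ vertices of $R_1$ lie on one side of $O'$, and that the same holds for $R_2$. The two sides are different, since each contains at least $0.97x$ vertices of $R$. So each of the ten changed vertices contributes at least $0.39x$ to $\sigma(O')$, a contradiction. ∎

## 4. Sufficient conditions

We now find good covers. The first lemma rearranges the cover obtained from $T'$, at no cost beyond what $Y$ requires.

**Lemma 4.1.** *Let $c\ge1$. Let $\theta\ge\min\{c/2,(c+y)/4\}$ be an integer that exceeds $(c-h)/2$ for every group size $h$ in $R$. Suppose that $m\ge0$, $m\equiv\bar m\pmod3$ and $\mu(T')\le\gamma+m$.*

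*Then $R$ has an equitable $c$-cover by triples and pairs, of cost at most $\gamma+m$, which has at least $\gamma$ pairs and has each point $z$ in at most $\theta w_z$ blocks. If $\gamma\le0$, it has as few blocks as any $c$-cover by triples and pairs.*

*Proof.* All covers in this proof consist of triples and pairs. Let $h$ be the largest size in $R$. We first make an observation.

(∗) *If $\gamma>0$, a largest group meets no triple, and each group $G$ meets at least $|G|(c-h)/2$ pairs, then there are at least $\gamma$ pairs.*

Here $|G|$ denotes the size of $G$. Indeed, there are at least $\max\{h,r/2\}(c-h)/2$ pairs. If $h\ge c/2$, this is at least $y(c-y)/2$, because $h\le y$. Otherwise it is at least $c^2/8\ge\gamma$, because $r\ge c$.

In particular, a cover with no triples has at least $\gamma$ pairs, and so has cost at least $\gamma$.

*Splitting* a triple $zab$ into the pairs $za,zb$ raises the cost by 3. So Lemma 3.5 leads to a cover with cost between $\gamma$ and $\gamma+m$. Among covers of cost at least $\gamma$, choose one that minimises, in this order,

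1. the number of blocks;
2. the number of triples;
3. the sum of $\max\{0,p(G)-\theta|G|\}$ over all groups, where $p(G)$ counts the pairs meeting $G$.

Call a group *heavy* if its surplus is positive. A heavy group meets no triple, since its point could be deleted from that triple. No pair joins two heavy groups. For otherwise we could delete the pair, and then either split a triple, contradicting 2, or find that there are no triples, contradicting 1.

Let $G$ be a heavy group that meets a pair. Let $S$ be the set of groups joined to $G$ by pairs, and let $s$ be their total size, so that $p(G)\le s|G|$. No group $H\in S$ is heavy. Nor does $H$ meet a triple, since we could split that triple at its point in $H$ and delete a pair between $G$ and $H$.

**The number of pairs.** We may assume $\gamma>0$, so that all demands are positive. If no group is heavy, the number of pairs equals the cost, and we are done. Otherwise take $G$ as above, and note that $s>(c-|G|)/2$.

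Let $F$ be a group meeting a triple. Suppose there is a free edge between $F$ and some $H\in S$. Then we could make it a pair, delete a pair between $G$ and $H$, and delete the point of $F$ from the triple. This contradicts 2.

So every edge between $F$ and $S$ is a pair, and $p(F)\ge s|F|$. Since $F$ is not heavy, $(c-|F|)/2\ge s$, whence $|F|<|G|$. Thus (∗) applies.

**The degrees.** Suppose that $p(G)>\theta|G|$ for some $G$. Then $G$ is heavy and $s>\theta$.

If a group $F\ne G$ has a free edge to some $H\in S$, that edge could replace a pair between $G$ and $H$. So $p(F)\ge\theta|F|$, by 3. This cannot hold for $F\in S$, and therefore all edges within $S$ are pairs. A group $F$ outside $S$ with no free edge to $S$ has $p(F)\ge s|F|$.

Hence every group $F$ outside $S$ has $p(F)\ge\theta|F|$. All these groups are heavy, so their pairs go to $S$. If $h^*$ is the largest size in $S$, then
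$$0<\theta(r-s)\le\sum_{H\in S}|H|\Big(\frac{c-|H|}2-(s-|H|)\Big)\le s\Big(\frac{c+h^*}2-s\Big)\le\frac{s(r-s)}2,$$
using $h^*\le s$ and $c\le r$. It follows that $2\theta\le s<(c+h^*)/2$. Since $h^*\le\min\{s,y\}$, we get $2\theta<\min\{c,(c+y)/2\}$, a contradiction.

So every group $G$ meets at most $\theta|G|$ blocks, and Lemma 3.3 completes the proof. ∎

The bound $\theta$ is too weak for (G3) when $c$ is near $2y$ or larger. Most such types are covered by Lemmas 3.6 and 3.8. The gap between those lemmas is where $x$ and $y$ are both near $v/4$.

**Lemma 4.2.** *There is $\varepsilon>0$ such that the following holds for large $v$. Suppose that $x$ and $y$ both lie in $(1\pm\varepsilon)c/2$, that $c>2y-2K$, and that $R$ has at least three groups. Then $R$ has a good cover of cost $\gamma+\bar m$.*

*Proof.* Put $\tau=(f(R)-2\gamma-2\bar m)/3$, which is an integer by (3.1). An equitable cover with $\tau$ triples and no surplus has $\gamma+\bar m$ pairs, and satisfies (G1) and (G2). We construct one satisfying (G3), working with split groups and fusing at the end.

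Let $Z_1,Z_2$ be the two largest groups of $R$, of sizes $y-a_1$ and $y-a_2$. Let the other groups form $R_0$, of total size $r_0\ge1$.

**The case $r_0<y/100$.** We have $r_0=\delta+(c-2y)+a_1+a_2$, so $a_1$, $a_2$ and $|c-2y|$ are at most $r_0+2K$. Therefore
$$|f(Z_i)-\gamma|\le0.011\,r_0y,\qquad f(R_0)=(1\pm0.01)r_0y,\qquad 3\tau=(1\pm0.04)r_0y.$$

Share the demand of each group of $R_0$ evenly among its points, and share the $\tau$ triples evenly among all points of $R_0$. Complete the triples on each point with a matching between $Z_1$ and $Z_2$, using edge-disjoint matchings for different points.

Meet the remaining demand of these points with pairs going to $Z_1$ and $Z_2$. Divide them as evenly as possible, subject to $Z_1$ receiving $f(Z_1)-f(Z_2)$ more than $Z_2$. The parity is right because $f(R)-3\tau$ is even. Each point needs fewer than $0.75y$ points of each $Z_i$.

Now $Z_1$ and $Z_2$ have the same remaining demand, which is about $y^2/2$. Meet it with pairs between them, and apply Lemma 3.3 to both groups. Points of $R_0$ lie in at least $0.3y$ triples, and the other points lie in about $y/2$ blocks. So (G3) holds.

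**The case $r_0\ge y/100$.** In this paragraph and the next list we measure sizes in units of $y$ and suppress errors that are $O(\varepsilon)$, so that $r=c=2$. Let $Q$ be the sum of the squares of the sizes $h$ in $R$. Then
$$6\tau=2-Q=\sum h(1-h)\ge0.3\,r_0 .$$
Put the groups of $R$ into three classes, taking them in decreasing order of size and adding each to a smallest class. Let the final class sizes be $a\ge b\ge d$. We claim that $d\ge0.01$ and $6bd\ge2-Q+0.01$.

- Suppose the first class has several groups, the last of size $t$. Then $t\le\frac12$, $a-d\le t$ and $Q\ge4t^2$. Hence $d\ge\frac13$. Checking the extreme cases $a=b$ and $b=d$ gives $6bd\ge\frac83(1-t)$. So $6bd+Q\ge\frac{20}9$.
- Suppose the first class is one group and the second has several, the last of size $t$. Then $b-d\le t\le d$ and $Q\ge a^2+3t^2$. So $d\ge\frac13$ and $6bd+Q\ge\frac32(2-a)^2+a^2\ge\frac52$.
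- Otherwise $d=r_0$ and $b\ge\frac12$. Then $2-Q\le(1-a)+(1-b)+d=2d$, while $6bd\ge3d$.

This proves the claim. Return to the original units, and choose $\varepsilon\ll\beta\ll1$. In the complete tripartite graph on the classes, choose greedily the following edge-disjoint subgraphs:

- a spanning tree of bounded degree;
- $\lceil\beta y\rceil$ triangles through each point;
- $\delta r/2$ trails of length three, such that each point is an end exactly $\delta$ times.

These use $O(\beta y^2)$ edges. The chosen triangles number fewer than $\tau$. A latin rectangle gives $bd$ edge-disjoint triangles on the three classes, so by the claim we can add further triangles, avoiding the tree and trails, to make exactly $\tau$ triples.

Take the middle edge of each trail as a pair, and keep the end edges free. Now fuse. The edges of $R$ lying in no triple or trail form a connected multigraph with even degrees and $2(\gamma+\bar m)-\delta r$ edges. This number is even, so we may take alternate edges of an Euler tour as pairs.

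Each point $z$ then meets $\delta w_z$ more free edges than pairs. This says that it lies in exactly $w_z(c-h)/2$ blocks, where $h$ is the size of its group. At least $\beta yw_z$ of these are triples, so (G3) holds. ∎

We can now reverse one step of the process.

**Theorem 4.3.** *There is $v^*$ with the following property. Let $T$ be an even marked type with at least two parts and order at least $v^*$. Suppose that $m\ge0$, $m\ne1$ and $m\equiv-e(T)\pmod3$. If $\mu(T')\le m+\gamma(T)$, then $\mu(T)\le m$.*

*Proof.* Note that $\bar m\le m$. Also, if $m'\le m$ and $m'\equiv m\pmod 3$, then $(m')^+\le m$. By Lemma 3.6 we may assume (3.2). Take $\varepsilon$ from Lemma 4.2.

**Case 1: $c\le2$.** No demand is positive, since all sizes are even when $c=2$. So the empty system is a $c$-cover of $Y\cup R$. Its cost is at most $m$, by Lemma 3.5.

If $X$ is split, the complete multipartite graph on the $x+c$ vertices of $Y\cup R$ has even order and can be edge-coloured with $x$ colours. For $c\le1$ this holds even for the complete graph. For $c=2$, the graph lies in a complete graph minus a perfect matching. Now finish as in the first paragraph of the proof of Lemma 3.9.

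**Case 2: $3\le c\le2y-2K$.** Lemma 4.1, with $\theta=\lceil c/2\rceil$, gives a good cover. Apply Lemma 3.12.

**Case 3: $3\le c\le y<2K$.** Again use Lemma 4.1 with $\theta=\lceil c/2\rceil$, which is at most $y-1$. As $\gamma\le0$, the cover has the least possible number $N$ of blocks.

Let $P$ be the sum of the positive demands in $R$. Every block meets a group without surplus, so $N\le P$. If $P$ is large, Lemma 3.7 gives $N\le\lceil P/3\rceil$. In either case the number of pairs, which is at most $3N-P$, is bounded.

After Construction 3.10, all deficiencies are therefore bounded, and Lemma 3.9 applies.

In the remaining cases, $c>\max\{y,2y-2K\}$.

**Case 4: $x\ge(1+\varepsilon)c/2$.** The groups of $Y\cup R$ have total size $x+c\ge(\frac32+\frac\varepsilon2)c$. For each of their sizes $h$, the quantity $\min\{h,c-h\}$ is at least $h/c$ and at least $(1-4K/c)h$. So Lemma 3.8 applies, with $\varepsilon/4$ in place of $\varepsilon$, whether $c$ is large or bounded. We split all groups, apply that lemma, and then use Lemma 3.3 and fuse.

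If $c\le0.9x$, choose $s_i\le h_i$ with sum $\bar m$. This gives a cover of $Y\cup R$ of cost $\bar m$ with all deficiencies at most 2, and Lemma 3.9 applies.

If $c>0.9x$, then $y>x/4$ by (3.2). Put all the surplus on $Y$, leave $K$ points of $Y$ unused, and apply Lemma 3.3 only to the groups of $R$. Deleting $Y$ from the triples gives a good cover of $R$ of cost $\gamma+\bar m$. Apply Lemma 3.12.

**Case 5: $x<(1+\varepsilon)c/2$.** By (3.2), both $x$ and $y$ lie in $(1\pm\varepsilon)c/2$. If $R$ has at least three groups, use Lemmas 4.2 and 3.12.

Otherwise $R$ consists of two groups, each of size at least $y-2K$, and $c\le2y$. Lemma 4.1 with $\theta=\lceil0.8y\rceil$ gives a good cover, and Lemma 3.12 applies. ∎

*Proof of Theorem 1.4(2).* Put $C=(v^*)^2+v^*$. Let $J$ be the first index for which $v_J<v^*$ or $T_J$ has at most one part.

If $T_J$ has at most one part, then $\mu(T_J)=0\le m_J$. Otherwise, as (b) fails, $m_J\ge(v^*)^2\ge\mu(T_J)$.

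By (3.1), $e(T_j)+m_j\equiv e(T)\equiv0\pmod3$ for all $j$. As (a) fails, Theorem 4.3 gives $\mu(T_j)\le m_j$ for $j=J-1,\dots,0$ in turn. Thus $\mu(T)=0$. ∎

Corollary 1.6 follows. For its second statement, if $g$ is the greatest common divisor, then every part of every $T_j$ is a multiple of $g$, and $2m_j$ is a multiple of $g^2$.

*Proof of Theorem 1.7.* Choose $m\equiv-e(T)\pmod3$ with $\lambda/2+C\le m\le\lambda/2+C+2$. Then $m+m_j\ge C$ for all $j$. The same induction, with $m+m_j$ in place of $m_j$, gives $\mu(T)\le m$. The triples of the resulting cover leave at most $2m$ edges unused. ∎

## 5. The exceptional types

When $v$ is even every $m_j$ is even, so exception (a) does not arise. When $v$ is odd it can be a real obstacle.

**Theorem 5.1.** *Let $T$ be admissible. If $m_j=1$ and no part of $T_j$ is fused, then there is no 3-GDD of type $T$.*

*Proof.* Let $U$ be the set of points in the groups that survive in $T_j$. The signs in every other cluster sum to zero, so they may all be reversed without changing the total weight $2m_j=2$ in Lemma 2.1. Average the weights over all such reversals.

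Edges within $U$ now have weight 0, and all other edges between clusters have weight $\frac12$. A triangle with exactly two points in $U$ has weight 1. Every other triangle has weight 0 or at least $\frac32$.

So a 3-GDD would have exactly two triples with exactly two points in $U$. The remaining edges within $U$ would be decomposed into triangles. This is impossible, because the graph on $U$ has even degrees and no simple graph with two edges does. ∎

**Example 5.2.** The type $(73^229^25^11^{14})$, of order 223, is admissible. It has $m_1=146$, $m_2=1$ and $T_2=(5^11^{14})$, and all later $m_j$ are positive. By Theorem 5.1 it has no 3-GDD.

The same holds for $(a^2b^25^11^{14})$ whenever $a-b=q$ and $19(a+b)=q^2+2$, for a positive integer $q\equiv44\pmod{76}$.

Multiplying all parts of one of these types by a large multiple of 6 gives a type that has a 3-GDD, by Corollary 1.6. Averaging over the groups then gives a fractional triangle decomposition of the original graph. So admissibility together with a symmetric rational outline square does not guarantee a 3-GDD, even for arbitrarily large orders.

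We turn to exception (b). The proof of Theorem 1.4 used only the inequality $\mu(T_J)\le m_J$. So (b) can be replaced by the condition that $(T_J,m_J)$ lies in a fixed finite list, namely the pairs with $v_J<v^*$ and $0\le m_J<\mu(T_J)$. When $m_J=0$, this gives an exact criterion.

**Theorem 5.3.** *Let $T$ be admissible and let $J$ be as above. Suppose that $m_J=0$, and that $m_j\ge0$ and $m_j\ne1$ for all $j<J$. Then a 3-GDD of type $T$ exists if and only if $\mu(T_J)=0$.*

*Proof.* Sufficiency has been proved. Conversely, every triple of a 3-GDD has weight zero in Lemma 2.1, applied with $j=J$. So each triple lies in one cluster, or has two points of opposite sign in one cluster, or meets three clusters in points of the same sign.

Sum $s_us_z$ over the edges between two clusters, treating the points of the surviving groups individually. Only triples of the last kind contribute. Hence, when each merged cluster is fused to a point, these triples use every edge of $T_J$ exactly once. ∎

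Three things remain open: the finite list itself, the types that reach that list with $m_J>0$, and the types with $m_j=1$ for some $T_j$ that has a fused part.
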